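\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title{Klein coverings and invariants for dihedral and algebraic Heun functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vidunas determined the invariants and the unique Klein pull-back covering of
each hypergeometric equation with finite dihedral monodromy. This paper carries
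those results beyond three singular points. For Heun equations, uniqueness is
replaced by an exact formula for the number of coverings. It holds for every
finite irreducible monodromy group and all non-integer local exponent
differences. In the dihedral case the invariants and the coverings are
expressed through determinants, both for Heun equations and for equations with
two reflections and any number of singular points.
\end{abstract}

\section{Introduction}

We write {\em Heun's equation} in the symmetric form
\begin{equation}\label{eq:heun}
\frac{d^2y}{dx^2}+\frac{p'(x)}{p(x)}\,\frac{dy}{dx}
+\frac1{p(x)}\left(\Big(1-\frac{\theta_4^2}4\Big)x-q
-\sum_{j=1}^3\frac{\theta_j^2\,p'(t_j)}{4(x-t_j)}\right)y=0,
\end{equation}
where $p(x)=x(x-t)(x-1)$, and $(t_1,t_2,t_3,t_4)=(0,t,1,\infty)$ are the
singular points. The local exponents are $\pm\theta_j/2$ at the finite points
and $1\pm\theta_4/2$ at infinity. The exponent differences
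$\theta_j\in\CC\setminus\ZZ$ are regarded as given, so that counting equations
means counting pairs $(t,q)$. By Klein's theorem \cite{klein}, an equation with
finite monodromy is a pull-back of a standard hypergeometric equation along a
rational function, its {\em Klein covering}.

For three singular points, the dihedral case was settled by Vidunas \cite{vid}.
His Theorem 3.2 writes the quadratic monodromy invariant as a terminating double
sum. His Theorem 5.1 shows that the exponent differences $k+\frac12$,
$\ell+\frac12$, $n/m$ admit exactly one Klein covering, and builds it from the
$m$-th power of an explicit solution. With a fourth singular point, the exponents
no longer determine the monodromy. The algorithm of \cite{vhw} finds the
covering of a given equation, but it does not tell which equations have one.

The aim of this paper is to extend both the construction and the uniqueness
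statement. Section \ref{sec:inv} gives determinantal expressions for the
invariants and the coverings of dihedral equations, with the hypergeometric
case as the simplest instance. The principal result is Theorem \ref{th:count}
in Section \ref{sec:count}. For any finite irreducible monodromy group, the
number of equations (\ref{eq:heun}) is
\[
\frac14\sum\left(\theta_1^2+\theta_2^2+\theta_3^2+\theta_4^2
-\sigma_1^2-\sigma_2^2-\sigma_3^2\right).
\]
The sum runs over the possible monodromy representations, and the numbers
$\sigma_i$ are read off from the matrices by a rule given in Subsection
\ref{sec:tuples}. In Section \ref{sec:cases} the sum is evaluated for all finite
dihedral groups and for five octahedral and icosahedral families.

The closest earlier counts concern the Lam\'e equation, which has
$\theta_1=\theta_2=\theta_3=\frac12$. Dahmen \cite{dahmen} counted the Lam\'e
equations with a given projective dihedral group. The finer formula conjectured
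by Dahmen and Beukers was proved by Chen, Kuo and Lin \cite{ckl}. Chou, Wang and
Wu \cite{cww} treated the other finite groups by spherical geometry. These are
special cases of the problem solved here. Beyond the Lam\'e case, particular
dihedral families appear in \cite{eg,vidheun}. Dihedral equations with exactly
two reflections correspond to quadratic differentials with prescribed residues,
and an inclusion--exclusion formula for the number of those is given in
\cite{cgpt}. We know of no earlier count for four arbitrary half-integers
$\theta_j$, nor for the general tetrahedral, octahedral or icosahedral Heun
equation.

Our proof applies the residue theorem to the logarithmic derivative of a
Painlev\'e VI tau function. That Heun equations occur at poles of Painlev\'e VI
solutions is known \cite{dk}. The link with counting was used for Lam\'e
equations in \cite{ckl}, where the hard step is to find vanishing orders at
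cusps. We obtain all cusp contributions from Jimbo's gluing method \cite{jimbo},
adapted to the degenerate cases that his asymptotic formula excludes.

We do not treat integer exponent differences or reducible monodromy. The
explicit formulas are limited to dihedral groups, and the count to four
singular points.

\section{Preliminary facts}

An irreducible group of $2\times2$ matrices is called {\em dihedral} if it
preserves a pair of lines. The elements that interchange the lines are its
{\em reflections}. Among the local monodromies of a dihedral equation there is
a positive even number of reflections, and the exponent differences at them are
half-integers. The word {\em invariant} includes semi-invariants.

\subsection{Klein coverings}

Suppose that a second order Fuchsian equation on $\PP^1$ has a finite projective
monodromy group $\Gamma$. Let $s$ be a Schwarz map, that is, a quotient of two
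independent solutions. The Klein covering $\varphi$ is the composition of $s$
with the quotient map $\PP^1\to\PP^1/\Gamma$. It is determined by the equation
up to the action of the normalizer of $\Gamma$, and it determines the equation
up to a power factor of the solutions. Counting equations is therefore the same
as counting coverings with marked singular points, up to this action. If the
exponent differences $\theta_j$ are taken positive, the Hurwitz formula gives
\begin{equation}\label{eq:deg}
\deg\varphi=\frac{|\Gamma|}2\Big(2+\sum_j(\theta_j-1)\Big).
\end{equation}
For the group of order $2m$ generated by $s\mapsto1/s$ and
$s\mapsto e^{2\pi i/m}s$ we take, as in \cite{vid},
\begin{equation}\label{eq:klein}
\varphi=\left(\frac{s^m-1}{s^m+1}\right)^2.
\end{equation}

\subsection{Monodromy tuples}\label{sec:tuples}

The monodromy of (\ref{eq:heun}) is a {\em tuple} $(M_1,M_2,M_3,M_4)$ of matrices
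in $SL_2(\CC)$ with product $I$, where $M_j$ has the eigenvalues
$e^{\pm\pi i\theta_j}$. Tuples are taken up to simultaneous conjugation. The pure
braid group acts on them by changing the loops. It preserves the generated
group and replaces each $M_j$ by a conjugate in that group. We call a tuple
{\em admissible} if it generates a finite irreducible group, or if in some basis
it consists of two diagonal and two antidiagonal matrices.

Let a simple closed curve separate $t_a,t_b$ from $t_c,t_d$. Choose the loops so
that $M_aM_b=(M_cM_d)^{-1}$ is the monodromy along the curve. If $M_a,M_b$
commute, they have a common eigenvector with the eigenvalues $e^{\pi i\theta_a}$
and $e^{\pm\pi i\theta_b}$. The number $\theta_a\pm\theta_b$, with the same sign,
is called the {\em sum} of this commuting pair. For an admissible tuple, the
{\em exponent} $\sigma$ of the curve is defined as follows.
\begin{itemize}
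\item[(a)] If neither $M_a,M_b$ nor $M_c,M_d$ commute, then
$\tr M_aM_b=2\cos\pi\sigma$ with $0<\sigma<1$.
\item[(b)] If exactly one pair commutes, then $\sigma$ is its sum.
\item[(c)] If both pairs commute, then $\sigma$ is a sum of the larger
absolute value.
\end{itemize}
Only $\sigma^2$ will matter. In case (a) the product $M_aM_b$ is non-scalar and
of finite order, so $\sigma$ exists. In case (c) the two pairs have no common
eigenline. Hence $M_aM_b$ has four eigenlines and equals $\pm I$, and both sums
are integers.

Note that a non-commuting pair generates an irreducible group. For finite groups
this follows from complete reducibility. Otherwise the pair generates a group
containing an antidiagonal matrix and a non-scalar diagonal one.

We denote by $\sigma_1,\sigma_2,\sigma_3$ the exponents attached to the three
factorizations
\[
(M_1M_2)(M_3M_4),\qquad (M_2M_3)(M_4M_1),\qquad
(M_1M_3)\big((M_3^{-1}M_2M_3)M_4\big)
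\]
of the identity. Up to isotopy, pure braids act transitively on the curves that
split the four points in a given way. So the sum of $\sigma^2$ over a finite
braid invariant set of tuples depends only on the splitting.

\subsection{Bundles and Fuchsian systems}

Let $\cV$ be an $SL_2$ local system on $\PP^1$ with $n$ punctures. At each
puncture, with a local coordinate $z$, suppose given a number $\theta$ and a basis
$v_\pm$ of flat sections that are multiplied by $e^{\pm\pi i\theta}$ around it.
The frames $z^{\mp\theta/2}v_\pm$ extend $\cV$ to a bundle
$\cE\cong\cO(\kappa)\oplus\cO(-\kappa)$, $\kappa\ge0$, with a logarithmic connection
$\nabla$. For $\theta\notin\ZZ$ the lines $\CC v_\pm$ are determined by the
monodromy. If $\cE$ is trivial, the flat sections are the solutions of a system
\begin{equation}\label{eq:system}
\frac{dY}{dx}=\sum_{t_j\ne\infty}\frac{A_j}{x-t_j}\,Y .
\end{equation}
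The residues $A_j$, including the one at infinity, add up to zero and have the
eigenvalues $\pm\theta_j/2$. They are unique up to simultaneous conjugation.

\begin{lemma}\label{lm:bundle}
{\rm(i)} Let $n=3$. If no rank one subsystem of $\cV$ extends to a subbundle of
positive degree, then $\cE$ is trivial.

{\rm(ii)} Let $n=4$, let $\cV$ be irreducible, and let all $\theta_j\notin\ZZ$.
Then $\cV$ is the local system of an equation $(\ref{eq:heun})$ if and only if
$\cE$ is non-trivial. This equation is unique.
\end{lemma}
\begin{proof}
Suppose $\kappa\ge1$. The connection induces a linear map from $\cO(\kappa)$ to
$\cO(-\kappa)\otimes\Omega^1(\log)$, that is, a section of $\cO(n-2-2\kappa)$. It
vanishes only if $\cO(\kappa)$ comes from a subsystem. This proves (i).

In (ii) we get $\kappa=1$, and the induced map has no zeros. Let $\psi\ne0$ be a
section of $\cO(1)$ that vanishes at infinity. The functions $\psi\wedge v$, with
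$v$ flat, form a local system isomorphic to $\cV$. Their Wronskian form
$\psi\wedge\nabla\psi$ is a non-zero multiple of $dx/p(x)$, so their equation has
no further singular points. At $t_j$ the functions $\psi\wedge v_\pm$ are
$z^{\pm\theta_j/2}$ times holomorphic factors, with an extra factor $z$ at
infinity. The order of the Wronskian shows that the holomorphic factors do not
vanish at $z=0$. Hence the equation is of the form (\ref{eq:heun}).

Conversely, the solutions of (\ref{eq:heun}) define by the same formula a non-zero
section $\psi$ of $\cE$ vanishing at infinity. Then $\kappa\neq0$, and $\psi$ is
unique up to a scalar.
\end{proof}

\subsection{The tau function}

For $n=4$ and trivial $\cE$ we put
\begin{equation}\label{eq:ham}
h_{ij}=\tr A_iA_j,\qquad H=\frac{h_{12}}t+\frac{h_{23}}{t-1}.
\end{equation}
We have $h_{jj}=\theta_j^2/2$ and $\sum_jh_{ij}=0$.

The following theorem is due to Miwa \cite{miwa} and Malgrange \cite{malg}; see
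\cite[\S3]{gv} for an exposition. Let $t$ run over the universal cover of
$\CC\setminus\{0,1\}$, with constant monodromy and with $\theta_j\notin\ZZ$.
Suppose that $\cE$ is trivial for at least one $t$. Then there is a holomorphic
function $\tau(t)$ whose zeros are exactly the points where $\cE$ is non-trivial,
and $\tau'/\tau=H$. Away from the zeros, the residues can be chosen holomorphic
and subject to Schlesinger's equations
\begin{equation}\label{eq:schl}
A_1'=\frac{[A_2,A_1]}t,\qquad A_3'=\frac{[A_2,A_3]}{t-1},\qquad A_4'=0.
\end{equation}
The next fact is a standard consequence of the equation of Jimbo and Miwa
\cite{jm} for $\tau$. We include the short derivation.

\begin{lemma}\label{lm:simple}
The zeros of $\tau$ are simple.
\end{lemma}
\begin{proof}
Put $\zeta=t(t-1)H$ and $D=\tr A_1[A_2,A_3]$. By (\ref{eq:schl}) we have
$h_{12}'=-D/(t-1)$ and $h_{23}'=D/t$. Hence $\zeta'=h_{12}+h_{23}$, and
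\[
h_{12}=t\zeta'-\zeta,\quad h_{23}=\zeta-(t-1)\zeta',\quad
h_{13}=\mbox{const}-\zeta',\quad D=-t(t-1)\zeta''.
\]
Any three traceless $2\times2$ matrices satisfy $D^2=-2\det(h_{ij})_{i,j\le3}$.
At a zero $t_*$ of order $\nu$ we have $\zeta\sim\nu c/(t-t_*)$, where
$c=t_*(t_*-1)$. The coefficients of $(t-t_*)^{-6}$ in this identity give
$4\nu^2c^4=4\nu^3c^4$. So $\nu=1$.
\end{proof}

\section{Invariants of dihedral equations}\label{sec:inv}

A dihedral Heun equation has two or four reflections. In each case we find the
solution that spans one of the two distinguished lines. The passage from this
solution to the Klein covering follows \cite{vid}.

\subsection{Two reflections}

Here the number of singular points can be arbitrary. Fix integers $k,\ell\ge0$,
$r\ge1$ and numbers $\lambda_1,\ldots,\lambda_r\in\CC\setminus\ZZ$, and put
$K=k+\ell+1-r$. We look for the Fuchsian equations with these properties:
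\begin{itemize}
\item the singular points are $0,\infty$ and $r$ further points $x_1,\ldots,x_r$;
\item the exponents are $0,k+\frac12$ at $x=0$ and $0,\lambda_j$ at $x_j$, and the
exponent difference at infinity is $\ell+\frac12$;
\item the monodromy is dihedral, with reflections at $0$ and $\infty$ only.
\end{itemize}
For non-zero $z_1,\ldots,z_r$ with distinct squares, write
\[
F(u)=\prod_{j=1}^r(1+z_ju)^{\lambda_j}=\sum_i a_iu^i,\qquad
\widetilde F(v)=\prod_{j=1}^r(1+v/z_j)^{\lambda_j}=\sum_i b_iv^i,
\]
with $a_i=b_i=0$ for $i<0$. For $K\ge0$, let $\cM$ be the matrix with the
$k+\ell$ rows
\begin{align*}
&(a_{2i-1},\,a_{2i-2},\ldots,a_{2i-1-K}),&&1\le i\le k,\\
&(b_{2i-1-K},\ldots,b_{2i-2},\,b_{2i-1}),&&1\le i\le\ell.
\end{align*}

\begin{theorem}\label{th:two}
The rank of $\cM$ is at least $K$. Suppose that it equals $K$. Let $G(u)$ be the
determinant formed by $K$ independent rows of $\cM$ and the row
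$(1,u,\ldots,u^K)$, and put $W=FG$. Then $W(\sqrt x)$ and $W(-\sqrt x)$ are a
basis of solutions of an equation with the listed properties and with
$x_j=z_j^{-2}$. Every such equation is obtained in this way, from numbers $z_j$
that are unique up to a common sign. The quadratic invariant is
\[
\Psi(x)\prod_{j}(1-z_j^2x)^{\lambda_j},\qquad\mbox{where}\quad
\Psi(u^2)=G(u)\,G(-u).
\]
If $\lambda_j=n_j/m$ are positive rational numbers with the least common
denominator $m$, the projective monodromy group has order $2m$. The identity
\begin{equation}\label{eq:theta}
G(u)^m\prod_j(1+z_ju)^{n_j}=\Theta_1(u^2)+u^{2k+1}\,\Theta_2(u^2)
\end{equation}
then defines polynomials $\Theta_1,\Theta_2$, and the Klein covering is
$x^{2k+1}\Theta_2(x)^2/\Theta_1(x)^2$. Its degree is $mK+\sum n_j$.
\end{theorem}
\begin{proof}
Let $(g_0,\ldots,g_K)$ be a non-zero vector. Put $G=\sum g_iu^i$, $W=FG$,
$v=1/u$ and $\rho=K+\sum\lambda_j$. Near infinity, $W$ is a constant times
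$u^\rho\widetilde F(v)\sum g_iv^{K-i}$. So the vector lies in the kernel of $\cM$
precisely when
\begin{equation}\label{eq:parity}
W=f_0(u^2)+u^{2k+1}f_1(u^2)\ \mbox{ near }0,\qquad
W=u^\rho\big(f_2(v^2)+v^{2\ell+1}f_3(v^2)\big)\ \mbox{ near }\infty,
\end{equation}
with holomorphic $f_i$. Assume this. The Wronskian of $W(u)$ and $W(-u)$ equals
$Q(u)\prod(1-z_j^2u^2)^{\lambda_j-1}$ for a polynomial $Q$. By (\ref{eq:parity}), it
is $O(u^{2k})$ at zero and $O(u^{2\rho-2\ell-2})$ at infinity. Hence $u^{2k}$
divides $Q$, and $\deg Q\le2K+2r-2\ell-2=2k$. Also $Q\ne0$, because $W(u)/W(-u)$
branches at $-1/z_1$. Thus $Q=cu^{2k}$ with $c\ne0$.

All these order estimates are therefore sharp. This means that all
$f_i(0)\ne0$ and all $G(\pm1/z_j)\ne0$. The span of $W(\pm\sqrt x)$ is preserved by
continuation in $x$, so it is the solution space of a Fuchsian equation. By the
above, this equation has the listed singular points, exponents and monodromy.
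Since $g_0=f_0(0)\ne0$ for every non-zero kernel vector, the kernel has dimension
at most one. Cramer's rule gives the determinant for $G$.

Conversely, take an equation with the listed properties. By Fuchs' relation its
exponents at infinity are $-\rho/2$ and $-\rho/2+\ell+\frac12$. After the
substitution $x=u^2$, the monodromy preserves each of the two lines. If $W(u)$
spans one of them, then $W(-u)$ spans the other. So $W$ has the exponent
$\lambda_j$ at one square root of $x_j$, which we call $-1/z_j$, and the exponent
$0$ at the other. Then $W/F$ is an entire function of growth $O(u^K)$, hence a
polynomial of degree at most $K$. Like every solution, $W$ satisfies
(\ref{eq:parity}). The two lines are the eigenlines of the monodromy at $x_1$,
so the $z_j$ are unique up to a common sign.

The product $W(u)W(-u)$ is the stated invariant. The monodromy acts on
$s=W(u)/W(-u)$ by $s\mapsto1/s$ and $s\mapsto e^{\pm2\pi i\lambda_j}s$. The
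left-hand side of (\ref{eq:theta}) is $W^m$, and its odd part is divisible by
$u^{2k+1}$ by (\ref{eq:parity}). Now (\ref{eq:klein}) and (\ref{eq:deg}) give the
covering and its degree.
\end{proof}

For $r=1$ the matrix $\cM$ has $K$ rows, so the rank condition is automatic. We
recover the existence, uniqueness, degree and form of the covering in
\cite[Theorem 5.1]{vid}. The polynomials $G$ and $\Psi$ are then constant
multiples of the double sums found there.

For $r=2$ the matrix is square. With $(z_1,z_2)=(1,z)$, the dihedral Heun equations
correspond bijectively to the roots $z\ne0,\pm1$ of $\det\cM$. Determinants of
this kind are familiar from algebraic solutions of Painlev\'e VI \cite{masuda}
and from the Pad\'e method for that equation \cite{yamada}.

\subsection{Four reflections}

Now let $\theta_j=k_j+\frac12$ with integers $k_j\ge0$, not all zero. Let
$\CC/(\ZZ+\varpi\ZZ)$ be the double cover of the $x$-line branched at the points
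$t_j$, and let $\omega_j$ be the half-period above $t_j$. As is well known
\cite{take}, the function $w=p(x)^{1/4}y$ satisfies the Darboux--Treibich--Verdier
equation
\begin{equation}\label{eq:dtv}
\frac{d^2w}{dz^2}=\Big(\sum_{j=1}^4k_j(k_j+1)\,\wp(z-\omega_j)+\widetilde q\,\Big)w .
\end{equation}
Suppose that (\ref{eq:heun}) has finite dihedral monodromy with four reflections.
Then the monodromy of (\ref{eq:dtv}) is diagonal. Some solution is multiplied by
$e^{2\pi i\mu_2}$, $e^{-2\pi i\mu_1}$ under the shifts by $1$, $\varpi$, where
$\mu_1,\mu_2$ are rational and not both in $\frac12\ZZ$. The function
\[
\Phi(z)=e^{2\pi i\mu_2z}\;\frac{\vartheta(z+\mu_1+\mu_2\varpi)}{\vartheta(z)}
\]
has the same multipliers; here $\vartheta$ is the odd Jacobi theta function.

Following the Hermite--Krichever ansatz \cite{take}, we consider the $\sum k_j$
functions $\Phi^{(n)}(z-\omega_j)$ with $0\le n<k_j$. They index the columns of a
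square matrix $\cM'$. Its rows are indexed by the pairs $(j,i)$ with
$1\le i\le k_j$, and row $(j,i)$ lists the Laurent coefficients of these functions
at $(z-\omega_j)^{2i-1-k_j}$. The existence of a pre-modular form that detects
the multipliers was proved in \cite{ckl2}; the determinant below is an explicit
function with that property.

\begin{theorem}\label{th:four}
Equation $(\ref{eq:dtv})$ has a solution with the multipliers of $\Phi$, for some
$\widetilde q$, if and only if $\det\cM'=0$. In that case $\cM'$ has corank one.
The solution $W$ is the determinant formed by a maximal set of independent rows
of $\cM'$ and the row of the functions $\Phi^{(n)}(z-\omega_j)$. The quadratic
invariant is $W(z)W(-z)$. If $m$ is the least common denominator of
$2\mu_1,2\mu_2$, the Klein covering is given by $(\ref{eq:klein})$ with
$s=W(z)/W(-z)$, and its degree is $m\sum k_j$.
\end{theorem}
\begin{proof}
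An entire function with the multipliers of $\Phi$ is bounded, hence zero. So the
chosen functions form a basis of the space of functions with these multipliers
and with poles of order at most $k_j$ at the $\omega_j$ only. An element $W$ of this
space lies in the kernel of $\cM'$ precisely when, for each $j$,
\begin{equation}\label{eq:parity2}
W(\omega_j+u)=u^{-k_j}f_j(u^2)+u^{k_j+1}g_j(u^2)
\end{equation}
with holomorphic $f_j,g_j$. All solutions of (\ref{eq:dtv}) have such expansions,
since the potential is even about each $\omega_j$. This proves necessity.

Let $W\neq0$ lie in the kernel. Near $\omega_j$, the function $W(-z)$ is a constant
times (\ref{eq:parity2}) with $g_j$ replaced by $-g_j$. So the Wronskian of $W(z)$
and $W(-z)$ is an elliptic function without poles, hence a constant. It is not
zero, since the two functions have different multipliers. Therefore
$f_j(0)g_j(0)\ne0$ for all $j$, and the kernel has dimension one. Moreover, $W(z)$
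and $W(-z)$ solve a common equation $w''=Uw$. The coefficient $U$ is even,
elliptic and holomorphic outside the $\omega_j$, where it has the principal parts
prescribed in (\ref{eq:dtv}). The last claims follow from (\ref{eq:klein}) and
(\ref{eq:deg}), since the multipliers of $s$ generate the $m$-th roots of unity.
\end{proof}

\section{The number of Klein coverings}\label{sec:count}

We return to arbitrary admissible tuples. The first step is to see what
happens to system (\ref{eq:system}) when two singular points merge. In case (a)
this is essentially Jimbo's analysis \cite{jimbo}. His estimate needs
$|{\rm Re}\,\sigma|<1$. The point in cases (b) and (c) is that one of the two
glued systems is diagonal, which removes this restriction.

\begin{lemma}\label{lm:cusp}
Let $t_a,t_b,t_c,t_d$ be placed at $0,\eps,1,\infty$. Let $\eps\to0$ with bounded
argument and with constant admissible monodromy, and let $\sigma$ be the exponent
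of the circle $|x|=\frac12$. Then $\cE$ is trivial for small $\eps$, and
\[
h_{ab}\to\frac{\sigma^2-\theta_a^2-\theta_b^2}4,\qquad
\eps\,h_{ij}\to0\quad\mbox{for all }i,j.
\]
\end{lemma}
\begin{proof}
The first limit says that $\tr(A_a+A_b)^2=\tr(A_c+A_d)^2$ tends to $\sigma^2/2$.
The statement is thus symmetric in the two pairs, which are interchanged by
$x\mapsto\eps/x$. So in cases (b) and (c) we may assume that $M_a,M_b$ commute and
that $\sigma=\theta_a\pm\theta_b$ is their sum.

Choose a basis $v_\pm$ of flat sections on the annulus $|\eps|<|x|<1$ that are
multiplied by $e^{\pm\pi i\sigma}$ around it. In cases (b) and (c) we take common
eigenvectors of $M_a,M_b$, with $M_av_+=e^{\pi i\theta_a}v_+$. Put
$\Lambda=\diag(\sigma/2,-\sigma/2)$.

The restriction of the local system to $|x|>|\eps|$ defines a local system with
the punctures $0,1,\infty$, independent of $\eps$. Extend it using $\sigma,v_\pm$
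at $0$ and $\theta_c,\theta_d$ at $1,\infty$. We claim that this bundle is
trivial. In cases (a) and (b) the local system is irreducible, and Lemma
\ref{lm:bundle}(i) applies.

In case (c) there are exactly two rank one subsystems, the common eigenlines of
$M_c,M_d$. The degree of the corresponding subbundle is the sum of the orders of
a flat generator at the three punctures. The orders at $1$ and $\infty$ add up
to $\pm\sigma'/2$, where $\sigma'$ is the sum of the pair $M_c,M_d$. By
irreducibility of the tuple, the generator involves both $v_+$ and $v_-$. Its
order at $0$ is therefore $-|\sigma|/2$. Since $|\sigma'|\le|\sigma|$, the degree
is not positive, and Lemma \ref{lm:bundle}(i) applies again.

We thus have a Fuchsian system with the singular points $0,1,\infty$. In a
suitable trivialization, the sections $v_\pm$ are the columns of its fundamental
matrix
\[
Y_{\rm out}(x)=P(x)\,x^\Lambda,\qquad P(0)=I,
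\]
where $P$ is holomorphic and invertible for $|x|<1$.

Likewise, the restriction to $|x|<1$ defines a local system with the punctures
$0,1,\infty$ in the variable $\xi=x/\eps$. It is realized by a Fuchsian system with
the exponents $\pm\theta_a/2$, $\pm\theta_b/2$ at $\xi=0$, $\xi=1$, and with a
fundamental matrix
\[
Y_{\rm in}(\xi)=R(1/\xi)\,\xi^\Lambda,\qquad R(0)=I,
\]
whose columns represent $v_\pm$. Here $R$ is holomorphic and invertible in the
unit disc. In case (a) this follows from Lemma \ref{lm:bundle}(i). In cases (b)
and (c) we take $Y_{\rm in}=\diag(f,1/f)$ with
$f=\xi^{\theta_a/2}(\xi-1)^{\pm\theta_b/2}$. Now write
\[
\eps^\Lambda\,Y_{\rm in}(x/\eps)=R_\eps(x)\,x^\Lambda,\qquad
R_\eps(x)=\eps^\Lambda R(\eps/x)\,\eps^{-\Lambda}.
\]
As $\eps$ moves, this matrix and $Y_{\rm out}$ keep their monodromy, so they
describe the given local system for every small $\eps$.

Uniformly for $\frac14\le|x|\le\frac34$ we have $R_\eps=I+O(|\eps|^\delta)$. In
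case (a) this holds with $\delta=1-\sigma>0$. In the other cases $R$ is diagonal,
and it holds with $\delta=1$. A matrix function this close to $I$ has a Birkhoff
factorization, obtained by a Neumann series:
\[
PR_\eps^{-1}P^{-1}=U^{-1}V,\qquad U,V=I+O(|\eps|^\delta).
\]
Here $U$ is holomorphic and invertible for $\frac12\le|x|\le\infty$, and $V$ for
$|x|\le\frac12$. The two sides of the resulting identity
\[
U(x)\,Y_{\rm out}(x)=V(x)P(x)\,\eps^\Lambda\,Y_{\rm in}(x/\eps)
\]
define one fundamental matrix on the whole sphere, with the required local
behaviour. Hence $\cE$ is trivial.

The left-hand side shows that $A_c,A_d$ tend to the residues of the outer system.
Therefore $A_a+A_b\to\Lambda$, which gives the limit of $h_{ab}$. The right-hand
side shows that $A_b$ is the conjugate of a fixed matrix by
$V(\eps)P(\eps)\eps^\Lambda$. The fixed matrix is diagonal in cases (b) and (c).
So $A_b=O(|\eps|^{\delta-1})$ in all cases, and $\eps h_{bc}\to0$. Every $h_{ij}$
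is a constant linear combination of $1$, $h_{ab}$ and $h_{bc}$.
\end{proof}

\begin{theorem}\label{th:count}
Let $\theta_1,\ldots,\theta_4\in\CC\setminus\ZZ$, and let $\cS$ be a finite set of
conjugacy classes of admissible tuples that is invariant under pure braids. The
number of pairs $(t,q)$ for which the monodromy of $(\ref{eq:heun})$ lies in $\cS$
is finite and equal to
\begin{equation}\label{eq:count}
\frac14\sum_{\cS}\left(\theta_1^2+\theta_2^2+\theta_3^2+\theta_4^2
-\sigma_1^2-\sigma_2^2-\sigma_3^2\right).
\end{equation}
In particular, $\cS$ may consist of all classes that generate a given finite
irreducible group, or a given such group modulo $\pm I$.
\end{theorem}
\begin{proof}
Let $X$ be the set of pairs $(t,\cV)$, where $\cV$ is an isomorphism class of local
systems on $\PP^1\setminus\{0,t,1,\infty\}$ with monodromy in $\cS$. It is an
unramified covering of $\CC\setminus\{0,1\}$ of degree $|\cS|$. Adding finitely
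many cusps gives a compact Riemann surface $\overline X$, possibly disconnected.
Let $Z\subset X$ be the set where $\cE$ is non-trivial. By Lemma
\ref{lm:bundle}(ii), we have to find $|Z|$.

Lemma \ref{lm:cusp} applies at the cusps above $t=0,1,\infty$ in the coordinates
$x$, $1-x$, $1/x$, with $\eps=t$, $1-t$, $1/t$, respectively. The traces $h_{ij}$
do not depend on the coordinate. A punctured neighbourhood of a cusp is covered
by finitely many sectors, so $Z$ avoids such a neighbourhood. In particular, the
theorem of Miwa and Malgrange applies on each component of $X$. It follows that
$Z$ is finite. The differential $H\,dt$ is single-valued and holomorphic on
$X\setminus Z$. By Lemma \ref{lm:simple}, it has a simple pole with residue $1$
at each point of $Z$.

By (\ref{eq:ham}) and Lemma \ref{lm:cusp}, we have
\begin{align*}
tH&=h_{12}+o(1)&&\mbox{as }t\to0,\\
(t-1)H&=h_{23}+o(1)&&\mbox{as }t\to1,\\
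-tH&=-h_{12}-h_{23}+o(1)=h_{24}+\tfrac12\theta_2^2+o(1)&&\mbox{as }t\to\infty,
\end{align*}
and the right-hand sides have limits. So $H\,dt$ has at most a simple pole at a
cusp. If the ramification index is $e$, the residue is $e$ times the limit, that
is, the sum of the limits along the $e$ sheets. The residues above $0$, $1$,
$\infty$ therefore add up, respectively, to
\[
\sum_{\cS}\frac{\sigma_1^2-\theta_1^2-\theta_2^2}4,\qquad
\sum_{\cS}\frac{\sigma_2^2-\theta_2^2-\theta_3^2}4,\qquad
\sum_{\cS}\frac{\sigma_3^2+\theta_2^2-\theta_4^2}4 .
\]
The sum of all residues on $\overline X$ is zero, which gives (\ref{eq:count}).
\end{proof}

\section{Explicit cases}\label{sec:cases}

For a given finite group, (\ref{eq:count}) is a finite computation with its
multiplication table. We carry it out for several infinite families. Throughout,
$k,\ell,k_j$ are non-negative integers.

\subsection{Dihedral groups}

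For $w\in\ZZ$, let $w'$ be the one of $k+\ell+1$, $k-\ell$ that has the parity of
$w$, and put $c(w)=\frac14\max(0,w'^2-w^2)$. For $w\notin\ZZ$ put $c(w)=0$.

\begin{corollary}\label{cor:two}
Let the exponent differences be $k+\frac12$, $\ell+\frac12$, $\lambda$, $\mu$, with
$\lambda,\mu\in\CC\setminus\ZZ$. The number of dihedral equations
$(\ref{eq:heun})$ with reflections at $t_1$ and $t_2$ only is
\[
\frac{k(k+1)+\ell(\ell+1)}2-c(\lambda+\mu)-c(\lambda-\mu).
\]
\end{corollary}
\begin{proof}
We may conjugate so that $M_3,M_4$ are diagonal with the first entries
$e^{\pi i\lambda}$, $e^{\pm\pi i\mu}$, and so that $M_1$ is a fixed antidiagonal
matrix. This gives two classes, distinguished by $\tr M_3M_4$. Both have
$\sigma_2=\sigma_3=\frac12$. Put $w=\lambda\pm\mu$. If $w\notin\ZZ$, we are in case
(b) and $\sigma_1=w$. If $w\in\ZZ$, then $M_1M_2=(-1)^wI$, the sum of the pair
$M_1,M_2$ is $w'$, and $\sigma_1^2=\max(w^2,w'^2)$. So always
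$\sigma_1^2=w^2+4c(w)$. Substitute this into (\ref{eq:count}).
\end{proof}

For example, let $k=\ell=1$. Theorem \ref{th:two} gives
\[
\det\cM=(\lambda+\mu z)(\lambda+\mu/z)-1,\qquad G(u)=1-(\lambda+\mu z)\,u .
\]
In general there are two equations. If $\lambda+\mu=\pm1$, both roots merge into
the excluded value $z=1$, in agreement with $c(\pm1)=2$.

Now let all $\theta_j=k_j+\frac12$. For each of the three splittings of the indices
into pairs $\{a,b\}$, $\{c,d\}$, consider the numbers
\[
k_a+k_b+1,\qquad|k_a-k_b|,\qquad k_c+k_d+1,\qquad|k_c-k_d|.
\]
Two are odd and two are even. Let $\alpha$ be the larger odd one and $\beta$ the
larger even one. Put
\[
T=\sum_{j=1}^4\frac{k_j(k_j+1)}2,\qquad C_1=\sum\frac{\alpha^2-1}8,\qquad
C_2=\sum\frac{\beta^2}4,
\]
where the last two sums run over the splittings. Let $\phi$ be Euler's function,
with $\phi(N/2)=0$ for odd $N$. Let $J_2(N)$ be the number of elements of order $N$
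in $(\ZZ/N\ZZ)^2$.

\begin{corollary}\label{cor:four}
For $N\ge3$, the number of equations $(\ref{eq:heun})$ such that $(\ref{eq:dtv})$
has cyclic diagonalizable monodromy of order $N$ is
\begin{equation}\label{eq:L}
L(N)=\tfrac14\,T\,J_2(N)-C_1\,\phi(N)-C_2\,\phi(N/2).
\end{equation}
For $m\ge2$, the number of equations with a projective dihedral group of order
$2m$ is
\begin{equation}\label{eq:PL}
PL(m)=T\,J_2(m)-(2C_1+C_2)\,\phi(m).
\end{equation}
If $m\ge3$, this number is positive unless all $k_j=0$.
\end{corollary}
\begin{proof}
In a dihedral tuple we may take all four matrices antidiagonal. Indeed, if only
two are, the other two equal $\pm\diag(i,-i)$ and the antidiagonal ones agree up
to sign. All four then become antidiagonal in the eigenbasis of the product of
a diagonal and an antidiagonal one.

The local monodromies of $p(x)^{1/4}y$ are $iM_j$. So the monodromy of
(\ref{eq:dtv}) is generated by
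\[
-M_1M_2=\diag(\eta_1,\eta_1^{-1}),\qquad -M_2M_3=\diag(\eta_2,\eta_2^{-1}),
\]
and we have $-M_1M_3=\diag(\eta_1\eta_2,(\eta_1\eta_2)^{-1})$. Conversely, if
(\ref{eq:dtv}) has diagonal monodromy of order $N\geq3$, the involution
$z\mapsto-z$ interchanges the two eigenlines, and the $M_j$ are antidiagonal. The
classes of tuples correspond to the pairs $(\eta_1,\eta_2)$ up to simultaneous
inversion. The $J_2(N)$ pairs that generate the $N$-th roots of unity give a
braid invariant set of $J_2(N)/2$ classes. Over these pairs, $\eta_1$, $\eta_2$
and $\eta_1\eta_2$ have the same distribution.

Write $\eta_1=e^{2\pi i\nu}$ with $0\le\nu<1$. For $\eta_1\ne\pm1$, rule (a) gives
$\sigma_1=|1-2\nu|$. Rule (c) gives $\sigma_1^2=\alpha^2$ for the $\phi(N)$ pairs
with $\eta_1=1$, and $\sigma_1^2=\beta^2$ for the $2\phi(N/2)$ pairs with
$\eta_1=-1$. The sum of $(1-2\nu)^2$ over all pairs of $N$-th roots of unity is
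$(N^2+2)/3$. By M\"obius inversion, its sum over the generating pairs is
$J_2(N)/3$. Hence over the generating pairs
\[
\sum\sigma_1^2=\tfrac13J_2(N)+(\alpha^2-1)\,\phi(N)+2\beta^2\phi(N/2),
\]
and similarly for $\sigma_2,\sigma_3$. Since $\sum\theta_j^2=2T+1$, Theorem
\ref{th:count} gives (\ref{eq:L}).

The projective rotations are generated by $\eta_1^2,\eta_2^2$. So $PL(m)=L(2m)$
for even $m$, and $PL(m)=L(m)+L(2m)$ for odd $m$. Either case gives (\ref{eq:PL}).

Finally, the squares of the four numbers of a splitting add up to $4T+2$. So
$\alpha^2+\beta^2\le4T+1$ and $2C_1+C_2\le3T$. As $J_2(m)\ge(m+1)\phi(m)$, we get
$PL(m)\ge(m-2)\,T\,\phi(m)$.
\end{proof}

\begin{remark}\rm
In the Lam\'e case $(k_j)=(0,0,0,n)$, every splitting has
$\{\alpha,\beta\}=\{n,n+1\}$. Divide (\ref{eq:L}) and (\ref{eq:PL}) by $6$, the
number of orderings of $t_1,t_2,t_3$. This gives the Dahmen--Beukers formula
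\cite{ckl} and Dahmen's formula \cite{dahmen}, apart from their term that
corrects for an equation with a symmetry of order $3$. For the family
$(k_j)=(1,1,0,0)$ considered in \cite{eg}, we get $PL(m)=2J_2(m)-4\phi(m)$.
\end{remark}

\subsection{Octahedral and icosahedral groups}

\begin{corollary}\label{cor:plat}
Let $\theta_j=k_j+\frac12$ for $j\le3$, and let $\theta_4\in\pm\lambda_0+\ZZ$. The
number of equations $(\ref{eq:heun})$ with the projective monodromy group $\Gamma$
is
\[
b\,\Big(\sum_{j=1}^3k_j(k_j+1)+\theta_4^2-\lambda_0^2\Big),
\]
where $\Gamma$, $\lambda_0$ and $b$ are given by the table
\[
\begin{array}{c|ccccc}
\Gamma&S_4&S_4&A_5&A_5&A_5\\ \hline
\lambda_0&1/4&1/3&1/3&1/5&2/5\\
b&4&9&18&10&10
\end{array}
\]
\end{corollary}
\begin{proof}
Modulo $\pm I$, a tuple is a generating triple of involutions in $\Gamma$ whose
product is a rotation by $2\pi\lambda_0$. The group $\Gamma$ is its own normalizer
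in $PSL_2(\CC)$. Let $b$ be the number of such triples up to conjugation in
$\Gamma$. Each has four lifts to a tuple, given by the signs of $M_1,M_2$. The
lifts are not conjugate, because $\Gamma$ has a trivial centralizer.

Only case (a) occurs. Indeed, in any splitting one pair consists of two
involutions. If they have the same axis, $\Gamma$ is generated by two involutions.
If the other pair has a common axis, the product of the two involutions is a
rotation about it, which we may assume non-trivial, and both involutions reverse
that axis. Either way $\Gamma$ would be cyclic or dihedral.

For each splitting, the four lifts have the exponents
$\sigma,\sigma,1-\sigma,1-\sigma$. The sum of their squares depends only on the
projective triple. So (\ref{eq:count}) equals $b\,(\sum\theta_j^2-C)$, where $C$
depends only on $\Gamma$ and $\lambda_0$. For $k_j=0$ and $\theta_4=\lambda_0$ there
is no equation, since the degree (\ref{eq:deg}) would be negative. Hence
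$C=\frac34+\lambda_0^2$.

It remains to find $b$. In $S_4$, a generating triple with a $4$-cycle as product
consists of three transpositions. Each of the six $4$-cycles has $16$ such
factorizations, so $b=6\cdot16/24=4$. A triple with a $3$-cycle as product consists
of two non-commuting transpositions and one double transposition, in any
position. These all generate, so $b=24\cdot3\cdot3/24=9$.

In $A_5$, Frobenius' character formula shows that an element of order $3$ is a
product of three involutions in $\frac{15^3}{60}(1-\frac1{25})=54$ ways. For order
$5$ there are $\frac{15^3}{60}(1-\frac19)=50$ ways. No such factorization lies in
a maximal subgroup, since that is $A_4$ or dihedral of order $6$ or $10$.
Dividing by the orders of the centralizers gives $b=18$ and $b=10$.
\end{proof}

For instance, $k_j=0$ and $\theta_4=6/5$ give $14=6+6+2$ icosahedral equations.
These are the orderings of the singular points for the three Lam\'e equations of
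index $7/10$ found in \cite{cww}, one of which has a symmetry of order $3$.

\end{document}
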